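# Local field distributions in spin glasses: rigorous behaviour near zero field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounds on the ground-state local field distribution $P(h)$ of Gaussian Ising spin glasses are proved, uniformly in the system size. For the Edwards–Anderson model with a large finite range and coordination number $z$, in any fixed dimension, $P(h)$ is of exact order $|h|+z^{-1/2}$. For the chain with couplings decaying as $r^{-\sigma}$, $\sigma>1/2$, the thermodynamic limit has $P(0)>0$ if and only if $\sigma>1$. This corrects the threshold $\sigma=1/2$ suggested by simulations. For the nearest-neighbour model in $d\ge2$, $0<P(0)\le Cd^{-1/2}\log d$.

## 1. Introduction

The depletion of small local fields in a spin-glass ground state goes back to Thouless, Anderson and Palmer [1], who argued that $P(h)$ vanishes linearly in the Sherrington–Kirkpatrick (SK) model. Palmer and Pond [2] related this to stability against flipping groups of spins, as Efros and Shklovskii [3] had done for the Coulomb gap.

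Boettcher, Katzgraber and Sherrington [4] simulated models with spatial structure. For the Edwards–Anderson (EA) model they found $P(0)>0$, scaling as $z^{-1/2}$ with the coordination number (see also [5]). For the power-law chain of Kotliar, Anderson and Stein (KAS) [6] they found $P(0)>0$ at every $\sigma>1/2$, with a caution about their system sizes.

Müller and Wyart [7] review the stability arguments, which treat the small fields as essentially uncorrelated. These predict a linear pseudogap that levels off at $|h|\sim z^{-1/2}$, and a pseudogap exponent of at least $1/\sigma-1$ in the chain. They give only upper bounds on $P(h)$. Their saturation, called marginal stability, does not follow from single-flip stability, since locally stable states with a hard gap exist [8]. Recent rigorous work [9, 10] establishes full replica symmetry breaking in the SK model, but does not treat finite-range systems.

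Here we prove marginal stability and the $z^{-1/2}$ law in a finite-range model in finite dimensions. We also locate the threshold of the KAS model and bound $P(0)$ in the nearest-neighbour model. Section 2 defines the models, Section 3 describes the method, Section 4 contains the results and proofs, and Section 5 lists what remains open.

## 2. Models

The Hamiltonian is $\mathcal H=-\sum_{i<j}J_{ij}S_iS_j$, with $N$ Ising spins on a torus. The $J_{ij}$ are independent centred Gaussians with translation-invariant variances $w_{ij}$, normalized by $\sum_jw_{ij}=1$. Pairs with $w_{ij}>0$ are called bonds, and $w_i(A)=\sum_{j\in A}w_{ij}$. We consider three cases.

* **Nearest-neighbour EA model.** The sites are $(\mathbb Z/L)^d$ with $L\ge3$, and $w_{ij}=1/2d$ for neighbours.
* **KAS model.** The sites form a ring with $N\ge3$, and $w_{ij}\propto[\sin(\pi|i-j|/N)]^{-2\sigma}$ with $\sigma>1/2$. Thus $w_{ij}\asymp r^{-2\sigma}$ at ring distance $r$, uniformly in $N$.
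* **Range-$R$ EA model.** The sites are $(\mathbb Z/L)^d$ with $L\ge2R+1$, and $w_{ij}=1/z$ for $0<\|i-j\|_\infty\le R$, where $z=(2R+1)^d-1$.

$P(h)$ is the disorder-averaged density of $h_i=\sum_jJ_{ij}S_j$ in the ground state. Below, $c$ and $C$ are positive constants that may change from line to line and never depend on $N$. "Dyadic" means a power of two.

## 3. Analytical procedures

Let $S$ be the ground state, and put $K_{ij}=J_{ij}S_iS_j$ and $x_i=\sum_jK_{ij}=|h_i|$. Write $x(A)=\sum_{i\in A}x_i$ and $K(A,A')=\sum_{i\in A,j\in A'}K_{ij}$. Flipping a set $A$ costs $2E_A$, where
$$E_A(K)=K(A,A^c)=x(A)-K(A,A).$$
Let $\gamma$ be the law of $J$. The $2^{N-1}$ gauge images of the convex cone $\mathcal C=\{E_A\ge0\text{ for all }A\}$ tile the space of couplings. Hence **$K$ has the law $\gamma$ conditioned on $\mathcal C$**, and $\gamma(\mathcal C)=2^{1-N}$. The same gauge device is standard in counting single-flip stable states [11].

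Use the inner product $\langle K,K'\rangle=\sum_eK_eK'_e/w_e$, for which $\gamma$ is standard. Let $e_{jk}$ have entry 1 on the bond $jk$ and 0 elsewhere, and let $s_i=\sum_jw_{ij}e_{ij}$. Then $\langle s_i,K\rangle=x_i$, $|s_i|=1$ and $\langle s_i,s_j\rangle=w_{ij}$.

The cone contains all nonnegative vectors and all triangles $e_{jl}+e_{lk}-e_{jk}$. Adding an element of $\mathcal C$ decreases no $x_j$. An event preserved by such additions is called *increasing*.

We use Prékopa's theorem that marginals of log-concave functions are log-concave [12], Gaussian concentration [13], and five facts about $K$.

**(a) Monotonicity.** Let $p(x)=2P(x)$ be the density of $x_0$, $F$ its distribution function, and $\phi$ the normal density. With $\gamma_\perp$ the Gaussian measure orthogonal to $s_0$,
$$p(x)=2^{N-1}\phi(x)\,\gamma_\perp\{K:K+xs_0\in\mathcal C\}.$$
Since $s_0\in\mathcal C$, the function $e^{x^2/2}p(x)$ is nondecreasing. So for $0<u\le1$,
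$$p(u)\le C,\qquad cF(u)/u\le p(u)\le CF(2u)/u. \tag{1}$$
The same argument in the plane of $s_j,s_k$, where $w_{jk}\le1/2$, gives $\mathbb P(x_j\le u,\,x_k\le u')\le Cuu'$ for $u,u'\le1$. The formula for $p$ also gives
$$\mathbb P(x_0\le u,\ K-x_0s_0\in\mathcal C)=p(0)\int_0^ue^{-x^2/2}dx. \tag{2}$$

**(b) Translation.** For $V\in\mathcal C$, any $W$ and any increasing event $\mathcal G$, the substitution $K\to K+V$ gives
$$\mathbb E[e^{-\langle V+W,K\rangle};\mathcal G]\le e^{|V|^2/2+\langle V,W\rangle}\,\mathbb E[e^{-\langle W,K\rangle};\mathcal G]. \tag{3}$$
In particular $\mathbb E\langle V,K\rangle\ge0$ for $V\in\mathcal C$.

**(c) Concavity.** By Prékopa's theorem, for any $T_A\ge0$ and $0\le\theta\le1$,
$$\mathbb P(E_A\ge\theta T_A\ \forall A)\ge\mathbb P(E_A\ge T_A\ \forall A)^\theta. \tag{4}$$

**(d) Entropy.** The relative entropy of $K$ with respect to $\gamma$ is $(N-1)\log2$, and each bond has two ends. By the Han–Shearer inequality [13], the couplings at one site therefore have relative entropy at most $2\log2$. The inequality
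$$\mathbb Ef\le\log\int e^fd\gamma+(\text{relative entropy}) \tag{5}$$
then shows that their mean $\mu$ has $|\mu|^2\le4\log2$. The Brascamp–Lieb inequality [14] gives $\operatorname{Var}\langle V,K\rangle\le|V|^2$. Hence $\mathbb EK(0,T)^2\le4w_0(T)$ for every set $T$, and $\mathbb Ex_0\le2$.

**(e) Moving the fields.** Let $\Theta(K)=K+\sum_j\theta_j(x_j)s_j$, with $C^1$ functions satisfying $|\theta_j'|\le1/4$. If $\mathcal E$ and $\Theta(\mathcal E)$ lie in $\mathcal C$, then
$$\mathbb P(\Theta(\mathcal E))\ge\mathbb E\Big[\exp\sum_j\big(\theta_j'-2\theta_j'^2-\theta_jx_j-\theta_j^2\big);\mathcal E\Big]. \tag{6}$$
Indeed, the Gram matrix $I+w$ of the $s_j$ has norm at most 2. So $\Theta$ is the gradient of a strictly convex function and is injective. Its Jacobian is $\det(I+\operatorname{diag}(\theta')(I+w))$, and $\log(1+t)\ge t-t^2$ for $t\ge-1/2$ gives the first two terms. The last two bound the change in the Gaussian density.

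## 4. Local field distributions

**Theorem 1 (nearest-neighbour EA model).** For $d\ge2$ we have $P(h)\ge c(d)>0$ for $|h|\le1$. With absolute constants, $P(h)\le Cd^{-1/2}\log d$ for $|h|\le cd^{-3/2}$.

**Theorem 2 (KAS model).** Put $\eta=|h|+N^{-\sigma}$. With constants depending only on $\sigma$:

1. If $1/2<\sigma<1$, then $P(h)\le C\eta^{1/\sigma-1}\log(1/\eta)$ for $\eta\le c$.
2. If $\sigma=1$, then $P(h)\le C\log\log(1/\eta)/\log(1/\eta)$ for $\eta\le c$.
3. If $\sigma>1$, then $P(h)\ge c$ for $|h|\le1$.

**Theorem 3 (range-$R$ EA model).** For each $d\ge1$ there are $R_0,c,C$ such that, for all $R\ge R_0$, $L\ge2R+1$ and $|h|\le1$,
$$c\,(|h|+z^{-1/2})\le P(h)\le C\,(|h|+z^{-1/2}).$$

By (a), the densities have subsequential limits as $N\to\infty$. All the bounds hold for every such limit, with $P(0)$ read as the limit $h\to0$ taken afterwards.

### 4.1 Upper bounds in Theorems 1 and 2

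**Lemma 1.** Let $I$ be a set of $n$ sites with $0<w_{0j}\le1/16$, and let $\Lambda=\sum_{j\in I}\sqrt{w_{0j}}$. For $x\le\min_{j\in I}\sqrt{w_{0j}}/(16n)$,
$$p(x)\le C\log(2+\Lambda)/\Lambda .$$

*Proof.* Put $G=(K_{0j})_{j\in I}$ and $t_j(g)=\sqrt{w_{0j}}\,\mathbf 1\{g_j\ge\sqrt{w_{0j}}\}$. Stability of the pair $\{0,j\}$ says $x_j\ge2K_{0j}-x_0$. Move a point of $\mathcal C$ with $x_0=x$ along $s_0$ until $x_0\in[1,2]$. It then satisfies $x_j\ge2K_{0j}-x-2w_{0j}$, and hence $x_j\ge t_j(G)$. Therefore
$$p(x)\le C\,\mathbb P(x_j\ge t_j(G)\ \forall j\in I)=C\int e^{\Phi(g,t(g))}d\gamma(g),$$
where
$$e^{\Phi(g,t)}=2^{N-1}\gamma(K\in\mathcal C,\ x_j\ge t_j\ \forall j\in I\mid G=g).$$
The function $\Phi$ is jointly concave. Also $\mathcal D=\mathbb E\Phi(G,0)\le2\log2$ is the relative entropy of $G$.

Take $\theta=1/(8n)$, fix $g$, and let $t=t(g)$. Concavity and (5) give
$$(1-\theta)\mathcal D+\theta\Phi(g,t)\le\mathbb E\Phi((1-\theta)G+\theta g,\theta t)\le\log\mathbb P(x_j\ge\theta t_j\ \forall j)+\mathcal D_\theta,$$
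where $\mathcal D_\theta$ is the relative entropy of $(1-\theta)G+\theta g$. Since $|K_e|=|J_e|$, we have $\mathbb E|G|^2=n$. Writing $\mu=\mathbb EG$, it follows that
$$\mathcal D_\theta\le\mathcal D+\theta(1-\theta)\langle\mu,g\rangle+\theta^2(2n+|g|^2/2).$$
By the Bonferroni inequality and (a),
$$\log\mathbb P(x_j\ge\theta t_j\ \forall j)\le-c\theta p(x)\sum_jt_j+C\theta^2n.$$
Combining these,
$$\Phi(g,t)\le C+(1-\theta)\langle\mu,g\rangle+\theta|g|^2/2-cp(x)\sum_jt_j(g).$$
Integrate over the independent Gaussians $g_j$, using Hölder's inequality for the last three terms. This gives $p(x)\le Ce^{-cp(x)\Lambda}$, which implies the claim. ∎

For Theorem 1 with $2d\ge16$, take all neighbours, so that $\Lambda=\sqrt{2d}$. Smaller $d$ are covered by (1).

For Theorem 2(2), take the sites at distances between a large constant and $n\asymp\min(N,|h|^{-1/2})$. Then $\Lambda\asymp\log n$.

For Theorem 2(1) the classical pair argument [3, 7] can be made rigorous by a union bound. In an interval of $r\le N$ sites, all variances exceed $s^2$, where $s=cr^{-\sigma}$. If $k$ of these sites have $x_j\le s$, pair stability forces $K_{jl}\le s$ between any two of them. Summing over sites and spin values, this has probability at most $(2r)^k(0.85)^{k(k-1)/2}$, which is below $1/r$ for $k=C\log r$. Thus $rF(s)\le C\log r$. Choose $r\asymp\eta^{-1/\sigma}$ with $s\ge2|h|$, and apply (a).

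### 4.2 Lower bounds in Theorems 1 and 2

By (a) it suffices to bound $p(0)$. Fix a neighbour $o$ of $0$.

**Lemma 2.** Let $V$ be a nonnegative vector on the bonds not containing $0$, depending only on the couplings at $0$. Suppose that
$$E_A(V)\ge2|K(0,A)|+x_0w_0(A)\quad\text{whenever }0,o\notin A, \tag{7}$$
and that $\mathbb E|\langle V,K\rangle|+\mathbb E|V|\le C$. Then $p(0)\ge c$.

*Proof.* Let $0,o\notin A$. The bonds that leave $A$ and avoid $0$ sum to at least $-K(0,A)$. In $K+V-x_0s_0$ the couplings at $0$ sum to zero. So they contribute $\pm(K(0,A)-x_0w_0(A))$ to the cuts of $A$ and $A\cup\{0\}$. By (7), both cuts are nonnegative. Hence $K+V-x_0s_0\in\mathcal C$.

The shear $K\mapsto K+V$ preserves volume. So (2) gives $p(0)\ge c\,\mathbb Ee^{-\langle V,K\rangle-|V|^2/2}\ge c$. ∎

In the EA model with $d\ge2$, join each neighbour $j$ of $0$ to $o$ by a path of at most four bonds avoiding $0$. Put weight $2|K_{0j}|+x_0/2d$ on each bond of that path, and add over $j$. Lemma 2 applies, and Theorem 1 is proved.

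For the KAS model with $\sigma>1$ we need an estimate on $\rho(r)=\mathbb EK_{0r}/w_{0r}$.

**Lemma 3.** $0\le\rho(r)\le Cr^{\sigma/2}\sqrt{\log2r}$.

*Proof.* By (b), applied to single bonds and triangles, $\rho$ is nonnegative and subadditive. So it suffices to treat $r=\ell$ with $\ell$ large and $8\ell\le N$.

Let $\mathcal F$ consist of the bonds in $[1,4\ell]$ with length between $\ell$ and $3\ell$. Put $\varepsilon^2=\sum_{\mathcal F}w_e\asymp\ell^{2-2\sigma}$. Averaging $\rho(\ell)\le\rho(s)+\rho(s+\ell)$ over $\ell\le s\le2\ell$ gives
$$\rho(\ell)\le C\ell^{2\sigma-2}\,\mathbb E\sum_{\mathcal F}K_e.$$

Each $\tau_y=S_yS_{y+1}$ equals $\operatorname{sign}(J_{y,y+1}+Y_y)$. Here $Y_y$ does not depend on $J_{y,y+1}$, and its derivatives in the other couplings lie in $\{0,\pm1\}$. This is the critical-value representation of a bond; see [15].

Let $\bar Y_y$ be the average of $Y_y$ over the couplings in $\mathcal F$. The Gaussian Poincaré inequality gives $\mathbb E|Y_y-\bar Y_y|\le\varepsilon$. Since $J_{y,y+1}$ has bounded density, $\tau_y$ differs from $\operatorname{sign}(J_{y,y+1}+\bar Y_y)$ with probability at most $C\varepsilon$. Given the couplings outside $\mathcal F$, the pattern $\tau=(\tau_y)_{1\le y<4\ell}$ thus has conditional entropy $H\le C\ell^{2-\sigma}\log\ell$.

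The sum $\sum_{\mathcal F}K_e$ is one of a family of centred Gaussians of variance $\varepsilon^2$, selected by $\tau$. Its mean is therefore at most $\varepsilon\sqrt{2H}$ [16]. ∎

Now take $o=1$ and arrange intervals in a tree with root $\{1\}$.

* For dyadic $r$ with $2\le r\le N/2$, the parent of the shell $[r,2r)$ is $[r/2,r)$.
* Each shell is bisected repeatedly down to single sites.
* The same is done on the left of $0$, and $\{-1\}$ has parent $\{1\}$.

Assign each site $j\ne0$ to its leaf on the nearer side. For a non-root interval $I$ with parent $I^+$, let $T_I$ be the set of sites assigned to leaves below or equal to $I$. Define
$$U_I=\frac1{|I||I^+|}\sum_{j\in I,\,k\in I^+,\,j\ne k}e_{jk},\qquad V=\sum_I\big(2|K(0,T_I)|+x_0w_0(T_I)\big)U_I .$$
The averages of $\mathbf 1_A$ over $I$ and $I^+$ differ by at most $E_A(U_I)$. Telescoping from each leaf to the root proves (7).

Let $I$ have length $\ell$ and lie in the shell at distance $r$. By (d), its coefficient has $L^2$ norm at most $C\sqrt\ell\,r^{-\sigma}$. Also $|U_I|\le C\ell^{\sigma-1}$, and Lemma 3 bounds the mean of $\langle U_I,K\rangle$. By Cauchy–Schwarz,
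$$\mathbb E|\langle V,K\rangle|+\mathbb E|V|\le C\sum_r\sum_{\ell\le r}\frac r\ell\,\sqrt\ell\,r^{-\sigma}\big(\ell^{\sigma/2}\sqrt{\log2\ell}+\ell^{\sigma-1}\big),$$
with $r$ and $\ell$ dyadic. This converges for $\sigma>1$, and Theorem 2 is proved.

### 4.3 Finite range: the upper bound

From now on constants may depend on $d$, and $R$ is large. Partition the torus into boxes with sides between $R/4$ and $R/2$. Each box has between $cz$ and $z$ sites. All pairs of sites in one box, or in touching boxes, are bonds.

Measure the distance between boxes by their sup-distance in the lattice of boxes, divided by five and rounded up. Bonds then join boxes at distance at most 1. Let $n_v(B)$ be the number of $j\in B$ with $x_j\le v$.

The next lemma is a rigorous form of the Palmer–Pond bound, with no logarithmic loss.

**Lemma 4.** Let $zv^2\ge1$. Outside an event of probability $Ce^{-zv^2}$, we have $n_{v'}(B)\le Czv'^2$ for all $v'\ge v$.

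*Proof.* Measure couplings and fields in units of $z^{-1/2}$. Split $B$ into nearly equal halves $B_1,B_2$, with $n=|B_2|$. By symmetry it suffices to count sites in $B_1$, and we may assume $v^2\le n$. The matrix $K_{B_1\times B_2}$ is a gauge transform of a Gaussian matrix. So the event $\Omega$ that its norm is at most $C\sqrt n$ fails with probability at most $e^{-n}$.

Fix a small constant $c_0$ and a large integer $C_*$. Call a dyadic $v\ge1$ admissible if $k=C_*v^2\le c_0n$. Let $\mathcal G$ be the increasing event that $n_{v'}(B_1)<C_*v'^2$ for all admissible $v'>v$. On $\mathcal G$, $n_{v'}(B_1)\le CC_*v'^2$ for every dyadic $v'>v$. We show that
$$\mathbb P(n_v(B_1)\ge k,\ \Omega,\ \mathcal G)\le e^{-k}. \tag{8}$$
The lemma follows by summing over the largest admissible scale at which the bound fails.

*A Gaussian estimate.* Suppose that $x_j\le v$ on a set $A\subset B_1$ of $k$ sites. By stability, $X=K_{A\times A}$ lies in
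$$\mathcal X=\{X:\mathbf 1_a^TX\mathbf 1_a\le v|a|\ \text{ for all }a\subset A\}.$$
Let $\Psi(X)$ be the average of $\max_{a\subset Q}\mathbf 1_a^TX\mathbf 1_a$ over all subsets $Q\subset A$ of size $n_0=Cv^2$.

For Gaussian $X$, $\Psi$ has mean at least $cn_0^{3/2}$. To see this, take for $a$ half of $Q$ together with the sites of the other half whose total coupling to it is positive. The Lipschitz constant of $\Psi$ is at most $2n_0^2/k$. On $\mathcal X$ we have $\Psi\le vn_0$, which is at most half the mean. Gaussian concentration gives $\gamma(\mathcal X)\le e^{-ck^2/v^2}$.

*Resampling.* Let $X'$ be an independent Gaussian matrix, and put $Y=X'-X$ and $u_j=\|Y\|-(Y\mathbf 1)_j$. Exchange $X$ and $X'$, and add $u_j/n$ to each $K_{jl}$ with $j\in A$, $l\in B_2$.

The change in $K$ is the average over $l\in B_2$ of the vectors $Y+\sum_ju_je_{jl}$. Each of these lies in $\mathcal C$: a set avoiding $l$ and meeting $A$ in $a$ has cut $\|Y\||a|-\mathbf 1_a^TY\mathbf 1_a\ge0$. The change raises each $x_j$, $j\in A$, by $\|Y\|$. The map on pairs $(K,X')$ is injective and preserves volume.

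Let $M_0\asymp\sqrt k$ be dyadic, with $M_0\ge\sqrt k$ and $\mathbb P(\|X'\|\le M_0)\ge1/2$, and restrict to such $X'$. Classify $X$ by the least dyadic $M\ge M_0$ with $\|X\|\le M$. Then $|u|\le4M\sqrt k$. On $\Omega$ the Gaussian density drops by at most the factor $\exp(CM\sqrt k+CM^2k/n)$. So the class $M$ contributes to $\mathbb P(x_j\le v\text{ on }A,\Omega,\mathcal G)$ at most
$$2e^{CM\sqrt k+Cc_0M^2}\min\big(e^{-ck^2/v^2},e^{Ck-cM^2}\big)\,\mathbb P(x_j\le4M\text{ on }A,\ \mathcal G).$$

Summed over $A$, the last factor is at most $(CC_*M^2/k)^k\le e^{k\log C_*+CM\sqrt k}$. Bound the minimum by the geometric mean, choose $c_0$ small, and sum over $M$. The result is at most $\exp(k\log C_*+Ck-cC_*k)$. This proves (8) for large $C_*$. ∎

Lemma 4 gives $F(v)\le Cv^2$ for $v\ge z^{-1/2}$. By (a), the upper bound of Theorem 3 follows.

### 4.4 Finite range: the lower bound

The idea is that if small fields were too rare, they could be lowered further without violating stability. That would gain more Gaussian measure than $\mathcal C$ has. We first show that low-energy excitations must contain small fields.

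Call $B$ *regular above $v$* if the following hold for all $v'\ge v$. First,
$$n_{v'}(B)\le Czv'^2,\qquad\sum_{j\in B}x_j^2\le Cz(1+v'^2). \tag{9}$$
Second, for every box $B'$ at distance at most 1, all $a\subset B$, $a'\subset B'$ with $|a|,|a'|\le\kappa\le zv'^2$, and all $0<\epsilon\le1$,
$$K(a,a')\le\epsilon\,(x(a)+x(a'))+C\kappa v'/\epsilon . \tag{10}$$

**Lemma 5.** For $zv^2\ge1$, regularity above $v$ fails with probability at most $Ce^{-zv^2}$.

*Proof.* The first bound in (9) is Lemma 4. The second follows from the standard tail bound for the norm of the Gaussian matrix of couplings meeting $B$. For (10) it suffices to treat one dyadic scale, again called $v$, dyadic $\epsilon$, and $\kappa=\max(|a|,|a'|)$.

The ends of a bond $jk$ have at least $cz$ common neighbours. Averaging triangles shows that $C_0(s_j+s_k)-e_{jk}\in\mathcal C$ for a constant $C_0$. Put $\beta=zv/(\epsilon\kappa)\ge1/v$ and
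$$V=\frac\beta z\sum_{j\in a,\,k\in a',\,j\sim k}\big(C_0(s_j+s_k)-e_{jk}\big),\qquad W=\frac1v\sum_{j\in a\cup a'}s_j .$$
Then $|V|^2\le C\beta^2\kappa^2/z$ and $\langle V,W\rangle\le C\beta\kappa^2/(zv)\le C\beta^2\kappa^2/z$.

Let $\mathcal G$ be the increasing event of Lemma 4 for $B$ and $B'$. By (3),
$$\mathbb E\Big[e^{\beta K(a,a')-(C_0\beta\kappa/z+1/v)(x(a)+x(a'))-C\beta^2\kappa^2/z};\mathcal G\Big]\le\mathbb E[e^{-x(a\cup a')/v};\mathcal G].$$
On $\mathcal G$,
$$\sum_{a,a'}e^{-x(a\cup a')/v}\le\prod_{j\in B\cup B'}(1+3e^{-x_j/v})\le e^{Czv^2}.$$
Sum over $a,a'$, and over $\epsilon$ with weight $\epsilon$, and apply Markov's inequality. Outside probability $Ce^{-zv^2}$, every exponent on the left is at most $Czv^2+\log(1/\epsilon)$. Dividing by $\beta$ gives (10) with the extra term $C_0(\kappa/z)(x(a)+x(a'))$. By Cauchy–Schwarz and (9), this term is at most $C\kappa v$. ∎

Fix a box $B_0$, and put $r(B)=(\operatorname{dist}(B,B_0)-1)_+$. For $zv_0^2\ge1$, let $\mathcal R(v_0)$ be the event that every box $B$ is regular above $\max(v_0,\sqrt{2^{r(B)}/z})$. It fails with probability at most $Ce^{-zv_0^2/2}$, uniformly in $L$.

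**Lemma 6.** Let $\lambda\ge2$ and $\kappa\ge2^{r(B_*)}$. Suppose that $|A\cap B|\le\lambda^{\operatorname{dist}(B,B_*)}\kappa$ for all $B$. Then, on $\mathcal R(v_0)$,
$$x(A\cap B_*)\le2E_A+C\lambda^4\kappa v,\qquad v=\max(v_0,\sqrt{\kappa/z}). \tag{11}$$

*Proof.* Put $\omega_B=\lambda^{-2\operatorname{dist}(B,B_*)}$, and let $A_t$ be the part of $A$ in boxes with $\omega_B\le t$. Integrating $E_A\ge E_A-E_{A_t}$ over $0<t<1$ gives
$$E_A\ge\sum_B\omega_Bx(A\cap B)-\sum_{B,B'}\max(\omega_B,\omega_{B'})K(A\cap B,A\cap B').$$
For a pair whose nearer box is at distance $s$ from $B_*$, use (10) with size $\lambda^{s+1}\kappa$, scale $\lambda^{(s+1)/2}v$ and $\epsilon=c\lambda^{-2}$. The field terms remove at most half of the first sum. The other terms total at most $C\kappa v\sum_s(s+1)^d\lambda^{7/2-s/2}$. ∎

Now let $\Gamma$ be a large constant, and define
$$q=\lfloor\tfrac12\log_2\Gamma\rfloor,\qquad\delta=2^{-q}\Gamma^{-12}/8,\qquad f(u)=\mathbb E(1-x_0/u)_+^q .$$

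**Lemma 7.** There are $\Gamma$ and $m_0$, depending only on $d$, such that if $U\le8$, $zU^2\ge m_0$ and $f(U)=\delta U^2$, then $f(4U/\Gamma)>\delta(4U/\Gamma)^2$.

*Proof.* Constants $c,C$ in this proof do not depend on $\Gamma$. Put
$$m=zU^2,\quad v_0=U/\Gamma^6,\quad\kappa_0=zv_0^2,\quad\mathcal R=\mathcal R(v_0),$$
$$\psi(x)=(1-x/U)_+^q,\quad\Delta=\sum_{j\in B_0}\psi(x_j).$$
Let $\varepsilon\le\Gamma^{-6}$ be small, to be chosen after $\Gamma$. Define
$$\lambda(k)=\min\{\Gamma,\max(2,(m/k)^{1/10})\},\qquad G(k)=k\lambda(k).$$
Here $\lambda$ is nonincreasing and $G$ is increasing. Powers of $G$ denote iterates.

*Step 1: excitations of intermediate size have an energy gap.* Let $\mathcal A_B$ be the family of sets $A$ for which $\kappa=|A\cap B|$ satisfies
$$\max(\kappa_0,2^{r(B)})\le\kappa\le c_1m,\qquad|A\cap B'|\le\lambda(\kappa)^{\operatorname{dist}(B',B)}\kappa\quad\text{for all }B'.$$
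For a small constant $c_1$, the last term of (11) is at most $\kappa U/8$ for these sets.

We have $\mathbb En_{U/2}(B)\le z2^qf(U)=\kappa_0/8$. So, with probability at least $1/2$, $\mathcal R$ holds and $n_{U/2}(B)\le\kappa_0/2$. In that case $x(A\cap B)\ge\kappa U/4$, and (11) gives $E_A\ge\kappa U/16$ for all $A\in\mathcal A_B$.

Apply (4) with $\theta=C\varepsilon2^{-r(B)}$ and sum the failure probabilities over $B$. For any prescribed constant $C'$, outside probability $C\varepsilon$,
$$E_A\ge C'\varepsilon U\,2^{-r(B)}|A\cap B|\qquad\text{for all }B\text{ and all }A\in\mathcal A_B. \tag{12}$$
Let $\mathcal E$ be the event that $\mathcal R$ and (12) hold.

*Step 2: a deformation that preserves stability.* Let $\chi$ be a smooth nonincreasing cutoff, equal to 1 on $[0,1]$ and to 0 beyond 2. Fix a dyadic $\Delta_*$ with $c\delta m\le\Delta_*\le Cm$. For a box $B$ with $r=r(B)$, put
$$\xi_B(x)=C_12^{-r}\chi\Big(\frac{\Gamma x}U\Big)+C_1\sum_k\frac{\min(\Delta_*,G^{-r}(k))}k\,\chi\Big(\frac x{C_1\sqrt{k/z}}\Big).$$
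The sum runs over dyadic $k\in[c_1m,2z)$ with $G^{-r}(k)\ge1$. For $j\in B$ set
$$\theta_j=\varepsilon U(\xi_B-\mathbf 1_{B=B_0}\psi).$$
We claim that, for a large constant $C_1$, the map $\Theta$ of (e) sends $\mathcal E\cap\{\Delta\le\Delta_*\}$ into $\mathcal C$.

Take any $A$, and complement it if necessary so that it fills at most half of $B_0$. The $\psi$ terms can lower $E_A$ only if $A$ meets a box with $r(B)=0$, so assume that it does. Let $B_*$ maximize $G^{-r(B)}(|A\cap B|)$, with maximum $D\ge1$. Write $r=r(B_*)$ and $\kappa=|A\cap B_*|=G^r(D)\ge2^rD$. Lemma 6 then applies with $\lambda=\lambda(\kappa)$.

Since $E_A(s_j)\le\min(1,\mathbf 1_A(j)+w_j(A))$, the $\psi$ terms lower $E_A$ by at most
$$C\varepsilon U\min(\Delta_*,D). \tag{13}$$
We may assume that $E_A$ is smaller than (13). By (11), at least half of the sites of $A\cap B_*$ then have
$$x_j\le C\lambda(\kappa)^4\max(v_0,\sqrt{\kappa/z}).$$

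Suppose first that $A$ fills at most half of $B_*$. Then $E_A(s_j)\ge c$ for each $j\in A\cap B_*$, and there are three cases.

* If $\kappa\le\kappa_0$, half of these sites have $x_j\le U/\Gamma$. The first term of $\xi_{B_*}$ raises $E_A$ by at least $cC_1\varepsilon U2^{-r}\kappa\ge cC_1\varepsilon UD$.
* If $\kappa_0<\kappa\le c_1m$, then $A\in\mathcal A_{B_*}$, and (12) contradicts the assumption on $E_A$.
* If $\kappa>c_1m$, half of these sites have $x_j\le C\sqrt{\kappa/z}$. The term with $k\in[\kappa,2\kappa)$ raises $E_A$ by at least $cC_1\varepsilon U\min(\Delta_*,D)$.

Suppose instead that $A$ fills more than half of $B_*$. On a shortest path of touching boxes from $B_0$ to $B_*$, there is a box $B'$ more than half filled whose predecessor is not. It has $r(B')\le r$. Each $j\in A\cap B'$ has $E_A(s_j)\ge c$, and by (9) half of these sites have $x_j\le C$. The term with $k\in[z,2z)$ again raises $E_A$ by at least $cC_1\varepsilon U\min(\Delta_*,D)$.

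In each case the gain exceeds (13), which proves the claim.

*Step 3: the gain in measure.* We have $|\theta_j'|\le C\varepsilon\Gamma\le1/4$ and $|\psi'|\ge q\psi/U$. Thus
$$\theta_j'-2\theta_j'^2\ge\varepsilon U\big(\mathbf 1_{B=B_0}|\psi'|/2-2|\xi_B'|\big).$$
A term $a\chi(x/v)$ of $\xi_B$ has $v\le C$. It lowers the exponent in (6) by at most $C\varepsilon Ua\,n_{2v}(B)/v$.

The first terms of the $\xi_B$ therefore cost at most $C\varepsilon\Gamma Z$, where
$$Z=\sum_B2^{-r(B)}n_{2U/\Gamma}(B).$$
By (9), the others cost at most
$$C\varepsilon\sum_k\sqrt{m/k}\,\sum_B\min(\Delta_*,G^{-r(B)}(k)). \tag{14}$$

Let $k\asymp2^sm$. Each application of $G^{-1}$ at least halves its argument. Between $m/2$ and $m\Gamma^{-10}$ it raises the ratio $m/k$ at least to the power $10/9$, until $m\Gamma^{-10}$ is passed. Below that value it divides by $\Gamma$. Since $\Delta_*\ge cm\Gamma^{-13}$, the iterates fall below $\Delta_*$ after $C(s+\log\log\Gamma)$ steps and then decay geometrically. So (14) is at most $C\varepsilon\Delta_*(\log\log\Gamma)^d$.

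Choose $\Gamma$ so large that $q$ exceeds a large multiple of $(\log\log\Gamma)^d$. On $\mathcal E\cap\{\Delta_*/2<\Delta\le\Delta_*\}$, the exponent in (6) is then at least $\varepsilon(2\Delta-C\Gamma Z)$. The left side of (6) is at most one. Summing over the $O(\log(1/\delta))$ values of $\Delta_*$ gives
$$\mathbb P\big(\mathcal E,\ \Delta>\tfrac14\mathbb E\Delta,\ \Delta>C\Gamma Z\big)\le C\log(1/\delta)\,e^{-c\varepsilon\delta m}.$$

Now $\mathbb E\Delta=|B_0|\delta U^2$ and $\mathbb EZ\le CzF(2U/\Gamma)$. Lemma 4 gives $\mathbb E\Delta^2\le Cm^2$. Choose $\varepsilon$ small and then $m_0$ large. By Cauchy–Schwarz, the event just bounded and $\mathcal E^c$ together contribute at most a quarter of $\mathbb E\Delta$. Hence $\delta U^2\le C\Gamma F(2U/\Gamma)$, and
$$f(4U/\Gamma)\ge2^{-q}F(2U/\Gamma)\ge c\,\Gamma^{1/2}\,\delta(4U/\Gamma)^2.$$
This proves the lemma for large $\Gamma$. ∎

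*Fields above the scale $z^{-1/2}$.* The function $f(u)/u^2$ is continuous. It exceeds $\delta$ at $u=8$, since $F(4)\ge1/2$ by (d). Suppose that it is below $\delta$ at some $u\in[\sqrt{m_0/z},8]$, and let $U$ be the next point at which it equals $\delta$. Lemma 7 forces $4U/\Gamma<u$. Since $f$ is nondecreasing, $f(u)\ge16\delta u^2/\Gamma^2$. So in all cases
$$F(u)\ge f(u)\ge cu^2\qquad(\sqrt{m_0/z}\le u\le8). \tag{15}$$
By (1), $p(u)\ge cu$ for $\sqrt{m_0/z}\le u\le1$.

*The value at zero.* Take $u=\sqrt{m_1/z}$ with $m_1$ a large constant. By (15) and Lemma 4, $\mathbb E[n_u(B_0);\mathcal R(u)]\ge cm_1$. So for some $i\in B_0$, the event $\mathcal E'=\{x_i\le u\}\cap\mathcal R(u)$ has probability at least $cu^2$.

Put $v_k=\max(u,\sqrt{k/z})$ and $\theta_i=0$. For $j\in B$, $j\ne i$, set
$$\theta_j(x)=C_2u\sum_kk^{-1}\chi\big(x/(C_3v_k)\big),\qquad k\text{ dyadic},\quad2^{r(B)}\le k<2z.$$
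Taking $C_3$ large after $C_2$ ensures $|\theta_j'|\le1/4$. By (9), on $\mathcal E'$ the exponent in (6) is at least
$$-C\sum_k(\log2k)^d\,uzv_k/k\ge-C(m_1).$$
Similarly $\sum_j\theta_j\le C(m_1)\,u(\log z)^{d+1}$. So, for large $z$, the image $K'=\Theta(K)\in\mathcal C$ has $x_i'\le2u$.

We check that $K'-x_i's_i\in\mathcal C$. Let $A$ fill at most half of $B_0$. If $A$ contains no neighbour of $i$, its cut after the subtraction is $E_{A\setminus\{i\}}(K')\ge0$.

Otherwise it suffices to show $E_A(K')\ge2u$, and we may assume $E_A(K)<2u$. Let $B_*$ maximize $2^{-r(B)}|(A\setminus\{i\})\cap B|$, and let $\kappa$ be the number of these sites in $B_*$. Apply Lemma 6 with $\lambda=2$ and size $2\kappa$. It shows that half of these $\kappa$ sites have $x_j\le Cv_\kappa$.

If $A$ fills at most half of $B_*$, the term with $k\in[\kappa,2\kappa)$ raises $E_A$ by at least $cC_2u$. If not, the term with $k\in[z,2z)$ does so in the box $B'$ found in Step 2. This gain exceeds $2u$ for large $C_2$.

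Finally, (2) and (6) give $2u\,p(0)\ge\mathbb P(\Theta(\mathcal E'))\ge cu^2$. Hence $p(0)\ge cz^{-1/2}$. Together with (a) and (15), this completes the proof of Theorem 3. ∎

## 5. Conclusions

In the range-$R$ EA model the stability bound is saturated, in every fixed dimension and in the thermodynamic limit. The distribution is of order $|h|$ down to $|h|\sim z^{-1/2}$ and of order $z^{-1/2}$ below that. The result includes $d=1$, where there is no transition at positive temperature. It thus confirms the warning in [4] that a small $P(0)$ is not a signature of spin-glass order.

In the KAS model, $P(0)$ is positive exactly when the couplings are absolutely summable. The saturation reported in [4] for $1/2<\sigma\le1$ does not survive the thermodynamic limit at $T=0$. At $\sigma=0.83$ our bound decays only as $N^{-0.17}\log N$, and such a decay would be hard to detect with a few hundred spins.

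For the nearest-neighbour model we fall short of the full $d^{-1/2}$ law. The upper bound carries a logarithm, and the lower bound does not have the matching dependence on $d$. The proof of Theorem 3 uses the many common neighbours of interacting spins, which the hypercubic lattice lacks. Whether the KAS exponent equals $1/\sigma-1$, the values of the slopes, and the behaviour at positive temperature are also left open.
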